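\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Banach spaces isometric to one of their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.C. James constructed a non-reflexive Banach space that is isometric to its second dual. We show that for every $n$ there is a separable Banach space that is isometric to its $n$-th dual and to no earlier one, and that every Banach space embeds isometrically into a space isometric to its own dual. Quasi-reflexive spaces and spaces of non-trivial type behave differently. Such a space is isometric to its second dual as soon as it has an infinite sequence of preduals, so only the periods $1$ and $2$ can occur. In the last part we attain the period $1$ with a space of codimension one in its second dual.
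\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In 1951 R.C. James (\cite{J1}) produced a Banach space that has codimension one in its second dual and is nevertheless isometric to it. Thus the sequence $X, X^*, X^{**},\ldots$ can return to its starting point without $X$ being reflexive, and one would like to know in which ways this can happen. We say that $X$ has \emph{period $n$} if $n$ is the least positive integer for which the $n$-th dual $X^{(n)}$ is isometric to $X$. A reflexive space has period $1$ or $2$. James' space has period $2$, since it is not even isomorphic to its dual (\cite{J3}), and its $\ell_2$-sum with its dual has period $1$.

A. Sersouri (\cite{S}) classified the quasi-reflexive spaces that are isometric to their second duals, and S. Bellenot (\cite{B}) studied the transfinite duals of quasi-reflexive spaces. A space with a period has an infinite sequence of preduals, which is a severe restriction. For instance, T.E. Armstrong (\cite{A}) showed that no infinite dimensional $L$-space or $M$-space has preduals of all orders. The constructions of James (\cite{J2}) and J. Lindenstrauss (\cite{L}) can be iterated to produce any finite number of preduals. We know of no earlier example of a space of period greater than $2$, or of a space that has a period and contains $\ell_1$.

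In this paper we show that all periods occur, that having a period places no restriction on subspaces, and that both facts depend on an infinite degree of non-reflexivity.

Our starting point is the description of the higher duals of James' space given by S.A. Argyros and M. Gonz\'alez (\cite[Section 4]{AG}). Consider the norm
$$
\|x\|_J=\sup\Bigl\{\Bigl(\sum_i\bigl|\sum_{k\in I_i}x(k)\bigr|^2\Bigr)^{1/2}:\ I_1<I_2<\cdots\ \text{intervals of }\N\Bigr\}.
$$
They show that the second dual is given by the same formula on $\omega+1$, and they observe that each further second dual inserts one new point immediately after $\N$. To run this process backwards for ever, we place an infinite sequence of points after $\N$ from the outset. These points would ordinarily create a second limit at the far end. We prevent this by indexing the basis by infinite increasing sequences that occupy all but finitely many of them, as in the semi-infinite wedge of mathematical physics.

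Section \ref{sect:prelim} collects the facts we need about the interpolation norm of Davis, Figiel, Johnson and Pe\l czy\'nski (\cite{DFJP}). In Section \ref{sect:chain} we carry out the above plan and obtain separable spaces $X_m$, $m\in\Z$, with $X_m^{**}=X_{m+1}$ isometrically (Proposition \ref{prop:chain}).

In Section \ref{sect:period} we prove that these spaces and their duals are pairwise non-isometric, and we use the segments contained in the unit sphere of $X_0$ to control the isometries between their $\ell_2$-sums. This gives our main result.
\smallskip

Theorem \ref{thm:period}: For every $n\in\N$ there is a separable non-reflexive Banach space of period $n$.
\smallskip

Section \ref{sect:universal} contains a vector-valued form of the construction.
\smallskip

Theorem \ref{thm:universal}: Every Banach space is isometric to a subspace of a Banach space that is isometric to its own dual.
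\smallskip

In Section \ref{sect:rigid} we explain why such examples are not found among the usual relatives of James' space. Put $R(X)=X^{**}/X$, and say that $X$ has \emph{finite degree} if $R^d(X)=0$ for some $d\in\N$. Quasi-reflexive spaces have finite degree. By a theorem of Davis, Johnson and Lindenstrauss (\cite{DJL}), so does every space in which $\ell_1$ is not finitely representable.
\smallskip

Theorem \ref{thm:rigid}: A Banach space of finite degree that has an infinite sequence of preduals is isometric to its second dual.
\smallskip

Hence such a space can only have period $1$ or $2$, and Sersouri's classification covers every quasi-reflexive space with an infinite sequence of preduals. Section \ref{sect:selfdual} completes the picture by strengthening James' theorem.
\smallskip

Theorem \ref{thm:selfdual}: There is a separable Banach space $X$ with $\dim X^{**}/X=1$ that is isometric to $X^*$.
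\smallskip

Up to isomorphism this is one of the interpolation spaces of G. Pisier and Q. Xu (\cite{PX}), whose isomorphic duality theory is known (see \cite[Chapter 12]{P}). What we add is the isometry. It combines James' idea of a cyclically invariant norm with an averaging procedure of the kind used in \cite{As} and \cite{AR}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}
All spaces are real. An isometry between two spaces is linear and onto. We write $B_X$ and $S_X$ for the unit ball and the unit sphere, $\kappa_X:X\to X^{**}$ for the canonical embedding, and $u^{(n)}$ for the $n$-th adjoint of an operator $u$. The space $X$ has an \emph{infinite sequence of preduals} if there are spaces $X=P_0,P_1,P_2,\ldots$ with $P_{k+1}^*$ isometric to $P_k$ for all $k$.

Given spaces $(Y_j)_{j\in\Z}$ with $Y_j^*=Y_{j+1}$ isometrically, we set
\begin{equation}\label{eq:E}
E_{n,k}=\Bigl(\sum_{j\equiv k\ (\mathrm{mod}\ n)}Y_j\Bigr)_{\ell_2}\qquad (n\in\N,\ k\in\Z).
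\end{equation}
Then $E_{n,k}^*=E_{n,k+1}$. In particular $E_{n,0}$ is isometric to its $n$-th dual.

\subsection{An interpolation norm}
Let $Z$ be a Banach space and let $W\subset B_Z$ be non-empty and absolutely convex. For $k\in\N$ let $\|\cdot\|_k$ be the Minkowski functional of $2^kW+2^{-k}B_Z$, and put
$$
|z|=\gamma\Bigl(\sum_{k=1}^\infty\|z\|_k^2\Bigr)^{1/2},\qquad\text{where }\ \gamma^{-2}=\sum_{k=1}^\infty(2^k+2^{-k})^{-2}.
$$
Following \cite{DFJP}, $\Delta(W,Z)$ is the Banach space of those $z\in Z$ with $|z|<\infty$. We need the exact norm of its second dual, so we include a proof of the next lemma.

\begin{lemma}\label{lem:delta}
Let $\Delta=\Delta(W,Z)$ and let $\tau:\Delta\to Z$ be the inclusion.
\begin{enumerate}
\item $\|z\|\le|z|$ for every $z\in\Delta$, and $W\subset B_\Delta$.
\item $\spn W$ is dense in $\Delta$.
\item Up to isometry, $\Delta$ is determined by $W$ and by the norm of $Z$ on $\spn W$. It does not change if $W$ is replaced by its norm closure.
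\item $\tau^{**}$ is an isometry of $\Delta^{**}$ onto $\Delta(\overline W^{w^*},Z^{**})$, and the intersection of the latter space with $Z$ is $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $2^kW+2^{-k}B_Z$ lies between $(2^k+2^{-k})W$ and $(2^k+2^{-k})B_Z$.

(2) Let $0\ne z\in\Delta$, $N\in\N$ and $\lambda=2\|z\|_N$. Write $z=w+b$ with $w\in\lambda2^NW$ and $\|b\|\le\lambda2^{-N}$. Then $\|b\|_k\le\lambda2^{k-N}$ for $k\le N$, and $\|b\|_k\le\|z\|_k+\lambda2^{N-k}$ for $k>N$. Hence $|z-w|\to0$ as $N\to\infty$.

(3) If $z\in\spn W$ and $z=\lambda(2^kw+2^{-k}b)$ with $\lambda>0$ and $w\in W$, then $b\in\spn W$. Together with (2), this gives the first assertion. The second holds because $\overline W\subset W+\e B_Z$ for every $\e>0$.

(4) Let $Z_k=(Z,\|\cdot\|_k)$. By Goldstine's theorem the unit ball of $Z_k^{**}$ is $2^k\overline W^{w^*}+2^{-k}B_{Z^{**}}$. The map $z\mapsto(\gamma z)_k$ embeds $\Delta$ isometrically into $(\sum Z_k)_{\ell_2}$, and its second adjoint is $w\mapsto(\gamma\tau^{**}w)_k$. Thus $\tau^{**}$ embeds $\Delta^{**}$ isometrically into $\Delta(\overline W^{w^*},Z^{**})$. The set $\tau^{**}(B_{\Delta^{**}})$ is $w^*$-compact and contains $W$, so it contains $\overline W^{w^*}$. By (2), the embedding is onto. The last assertion holds because the norm of $Z_k^{**}$ extends that of $Z_k$.
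\end{proof}

Since $\tau^{**}$ is injective, $\tau^*(Z^*)$ is norm dense in $\Delta^*$. Therefore the $w^*$-convergence of a bounded net in $\Delta^{**}$ can be tested in $Z^{**}$.

\subsection{Two facts about dual spaces}
Both are well known. The second one is a special case of results of G. Godefroy (\cite{G}).

\begin{lemma}\label{lem:hull}
Let $S$ be a $w^*$-compact subset of a dual space that is the union of a sequence of $w^*$-compact convex sets $C_i$. Then the $w^*$-closed convex hull of $S$ coincides with its norm closed convex hull.
\end{lemma}
\begin{proof}
A point of the $w^*$-closed convex hull is the barycenter of a Radon probability measure $\mu$ on $S$. Splitting $S$ into disjoint Borel sets $S_i\subset C_i$, we see that this point has the form $\sum_i\mu(S_i)c_i$ with $c_i\in C_i$.
\end{proof}

\begin{lemma}\label{lem:predual}
If $X$ and $Y$ are separable dual spaces, then every isometry $U:X^*\to Y^*$ is the adjoint of an isometry from $Y$ onto $X$.
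\end{lemma}
\begin{proof}
The space $X$ has the Radon--Nikod\'ym property, so $B_X$ is the closed convex hull of its strongly exposed points (\cite{Ph}). By \v Smulian's lemma, these points are exactly the elements of $X^{**}$ that occur as Fr\'echet derivatives of the norm of $X^*$. The same holds for $Y$, hence $U^*(Y)=X$.
\end{proof}

\section{A two-sided sequence of duals}\label{sect:chain}

\subsection{Configurations and boxes}
We add to $\N$ new points $s_j$, $j\in\Z$, called \emph{sites}, and we use the order
$$
1<2<3<\cdots\qquad\cdots<s_{-1}<s_0<s_1<\cdots.
$$
Below, ``integer'' always refers to a point of $\N$ in this ordered set. For $m\in\Z$ let $L_m=\N\cup\{s_j:j>-m\}$. Thus $L_m$ has order type $\omega+\omega$, and $L_{m+1}$ is obtained from it by inserting $s_{-m}$ immediately after $\N$.

\begin{definition}
A \emph{configuration} of $L_m$ is a strictly increasing sequence $x=(x_i)_{i\in\N}$ in $L_m$ with $x_i=s_i$ for all large $i$. We denote by $\Omega_m$ the countable set of these sequences.

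A \emph{box} of $L_m$ is a set $I=I_1\times I_2\times\cdots\subset\Omega_m$, where $I_1<I_2<\cdots$ are non-empty intervals of $L_m$ and $I_i=\{s_i\}$ for all large $i$. We denote by $\mc K_m$ the family consisting of the boxes and the empty set, viewed as a subset of $\{0,1\}^{\Omega_m}$.
\end{definition}

Observe that $\Omega_m\subset\Omega_{m+1}$ and that $x_i\le s_i$ for every configuration $x$. In particular, if $m<0$ then the first $|m|$ terms of each $x\in\Omega_m$ are integers. The configuration $v=(s_1,s_2,\ldots)\in\Omega_0$ will play a special role.

\begin{lemma}\label{lem:compact}
$\mc K_m$ is countable and compact.
\end{lemma}
\begin{proof}
It is countable because $L_m$ has countably many intervals. Suppose that boxes $I^n$ converge to a non-empty set $A\subset\Omega_m$. Take $x\in A$ and $p$ with $x_i=s_i$ for $i\ge p$. For large $n$ we have $x\in I^n$, which forces $I^n_i=\{s_i\}$ for all $i>p$. Passing to a subsequence, we may assume that $I_i^n$ converges pointwise to a set $I_i$ for each $i\le p$. These sets are successive intervals with $x_i\in I_i$, and $A=I_1\times\cdots\times I_p\times\{s_{p+1}\}\times\cdots$ is a box.
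\end{proof}

For $x\in\Omega_m$ let $e_x\in C(\mc K_m)$ be the function with $e_x(I)=1$ if $x\in I$ and $e_x(I)=0$ otherwise.

Let $x\in\Omega_{m+1}$ and let $t$ be an integer greater than all the integer terms of $x$. We denote by $x[t]\in\Omega_m$ the configuration obtained by replacing the term $s_{-m}$, if it occurs, with $t$. An interval of $L_m$ either contains all large integers or omits all large integers, so we can define
$$
f_x(I)=\lim_{t\to\infty}e_{x[t]}(I)\qquad(I\in\mc K_m).
$$
Clearly $f_x=e_x$ for $x\in\Omega_m$. Given a box $I$ of $L_m$, let $\tilde I$ be the box of $L_{m+1}$ obtained by adding $s_{-m}$ to the factor that contains all large integers, if there is one. Then $f_x(I)=1$ if and only if $x\in\tilde I$.

\begin{lemma}\label{lem:boxes}
\begin{enumerate}
\item For every box $I$ of $L_m$, the pointwise closure of $\{e_x:x\in I\}$ is $\{f_x:x\in\tilde I\}$.
\item If $F\subset\Omega_{m+1}$ is finite and $(a_x)_{x\in F}$ are vectors in a normed space, then
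$$
\sup_{I\in\mc K_m}\Bigl\|\sum_{x\in F}f_x(I)a_x\Bigr\|=\sup_{J\in\mc K_{m+1}}\Bigl\|\sum_{x\in F\cap J}a_x\Bigr\|.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $x\in\tilde I$, then $x[t]\in I$ for large $t$, so $f_x$ is in the closure. For the converse it suffices to consider sequences, because $\mc K_m$ is countable. Only finitely many factors of $I$ have more than one point, each factor contains finitely many sites, and at most one factor contains infinitely many integers. Hence every sequence in $I$ has a subsequence that is either constant or of the form $(x[t_n])_n$ with $x\in\tilde I$ and $t_n\to\infty$.

(2) Taking $J=\tilde I$ gives the inequality $\le$. Now let $J$ be a box of $L_{m+1}$, and choose an integer $t$ greater than all the integers that occur in the members of $F$. Let $\rho:L_m\to L_{m+1}$ send the integers $\ge t$ to $s_{-m}$ and fix all the other points. This map is non-decreasing, so $I=\prod_i\rho^{-1}(J_i)$ is a box or is empty. For $x\in F$ and $t'\ge t$ we have $\rho(x[t'])=x$. Therefore $f_x(I)=1$ if and only if $x\in J$, which gives the inequality $\ge$.
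\end{proof}

\subsection{The spaces $X_m$}
Let $W_m$ be the absolutely convex hull of $\{e_x:x\in\Omega_m\}$, and set
$$
X_m=\Delta(W_m,C(\mc K_m)).
$$
By Lemma \ref{lem:delta}, the $e_x$ are unit vectors that span a dense subspace of $X_m$. For each box $I$, the evaluation $I^*(z)=z(I)$ is a functional of norm one on $X_m$.

\begin{proposition}\label{prop:chain}
For every $m\in\Z$ the space $X_m^{**}$ is isometric to $X_{m+1}$. Under this identification $\kappa_{X_m}e_x=e_x$ for $x\in\Omega_m$, and
\begin{equation}\label{eq:limit}
e_x=w^*\text{-}\lim_{t\to\infty}e_{x[t]}\qquad\text{for }x\in\Omega_{m+1}.
\end{equation}
\end{proposition}
\begin{proof}
Since $\mc K_m$ is countable and compact, $C(\mc K_m)^{**}=\ell_\infty(\mc K_m)$, and on bounded sets the $w^*$-topology is that of pointwise convergence. A non-zero pointwise limit of functions $e_x$ takes the value $1$ at some box $I$, so it lies in the closure of $\{e_x:x\in I\}$. By Lemma \ref{lem:boxes} (1), the $w^*$-closure of $\{\lambda e_x:|\lambda|\le1,\ x\in\Omega_m\}$ is therefore
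$$
\{\lambda f_x:|\lambda|\le1,\ x\in\Omega_{m+1}\}.
$$
Let $W'$ be the convex hull of this set. Lemma \ref{lem:hull} shows that $\overline{W_m}^{w^*}$ is the norm closure of $W'$. Hence $X_m^{**}=\Delta(W',\ell_\infty(\mc K_m))$ by parts (3) and (4) of Lemma \ref{lem:delta}.

By Lemma \ref{lem:boxes} (2), the assignment $f_x\mapsto e_x$ defines an isometry from $\spn W'$ onto $\spn W_{m+1}\subset C(\mc K_{m+1})$ for the supremum norms, and it carries $W'$ onto $W_{m+1}$. By Lemma \ref{lem:delta} (3), it extends to an isometry of $X_m^{**}$ onto $X_{m+1}$. The remaining assertions follow from the definition of $f_x$.
\end{proof}

\section{Spaces of arbitrary period}\label{sect:period}

In this section $Y_{2m}=X_m$ and $Y_{2m+1}=X_m^*$. By Proposition \ref{prop:chain}, $Y_j^*=Y_{j+1}$ for all $j\in\Z$, and every $Y_j$ is a separable dual space. Let $E_{n,k}$ be defined by (\ref{eq:E}).

\begin{theorem}\label{thm:period}
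For every $n\in\N$ the space $E_{n,0}$ is separable, non-reflexive and has period $n$.
\end{theorem}

The proof is given at the end of the section. We first distinguish the summands from one another, and then we show that an isometry must respect them.

\subsection{The spaces $Y_j$ are pairwise non-isometric}
For $j\in\Z$ we denote by $\iota_j$ the canonical embedding of $X_{-j}$ into $X_{1-j}$, and also each of its even adjoints, which extend one another. Thus we have an operator $\iota_j:X_{m-1}\to X_m$ whenever $j>-m$. Let $D_m$ be the closed subspace of $X_m$ generated by the ranges of all these operators. Let $v^*$ be the functional associated to the box $\{v\}$.

\begin{lemma}\label{lem:D}
We have $D_0=\ker v^*$, and $D_m=X_m$ for every $m\ge1$.
\end{lemma}
\begin{proof}
Let $\theta_j$ be the map that sends $s_i$ to $s_{i-1}$ for $i\le j$ and fixes the remaining sites and all the integers. For $j>-m$ it is an order isomorphism of $L_{m-1}$ onto $L_m\setminus\{s_j\}$. We claim that
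$$
\iota_je_x=e_{\theta_jx}\qquad(x\in\Omega_{m-1},\ j>-m).
$$
Fix $j$. For $m=1-j$ the map $\theta_j$ is the identity on $L_{m-1}$, and the claim is clear. Assume it for some $m\geq 1-j$, and let $x\in\Omega_m$. Since $\theta_js_{1-m}=s_{-m}$, we have $\theta_j(x[t])=(\theta_jx)[t]$. The second adjoint is $w^*$-continuous, so (\ref{eq:limit}) gives the claim for $m+1$.

Consequently $D_m$ is generated by the $e_x$ for which $x$ omits at least one site of $L_m$. The only configuration containing all of $s_1,s_2,\ldots$ is $v$. It contains every site of $L_0$, and it omits $s_0$, which belongs to $L_m$ for $m\ge1$. Finally, $v^*(e_v)=1$ and $v^*(e_x)=0$ for $x\neq v$.
\end{proof}

\begin{lemma}\label{lem:invariant}
Every isometry $U:X_m\to X_{m'}$ maps $D_m$ onto $D_{m'}$.
\end{lemma}
\begin{proof}
Let $r\ge0$. By Lemma \ref{lem:predual}, $U=u^{(2r+2)}$ for an isometry $u:X_{m-1-r}\to X_{m'-1-r}$. Taking the $2r$-th adjoint of the identity $u^{**}\kappa_{X_{m-1-r}}=\kappa_{X_{m'-1-r}}u$, we get
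$$
U\iota_{r+1-m}=\iota_{r+1-m'}\,u^{(2r)}.
$$
Since $u^{(2r)}$ is onto, $U$ maps the range of $\iota_{r+1-m}$ onto that of $\iota_{r+1-m'}$.
\end{proof}

\begin{proposition}\label{prop:distinct}
If $i\ne j$, then $Y_i$ and $Y_j$ are not isometric.
\end{proposition}
\begin{proof}
Suppose that $Y_i$ is isometric to $Y_{i+p}$ with $p\ge1$. Taking adjoints and using Lemma \ref{lem:predual}, we see that $Y_l$ is isometric to $Y_{l+p}$ for all $l\in\Z$. Then $X_0=Y_0$ is isometric to $X_p=Y_{2p}$, which contradicts Lemmas \ref{lem:D} and \ref{lem:invariant}.
\end{proof}

\subsection{Segments in the unit sphere}
Recall that a projection $P$ on a space $E$ is an \emph{$L^2$-projection} if $\|z\|^2=\|Pz\|^2+\|z-Pz\|^2$ for all $z\in E$. In this case $2P-I$ is an isometry and $P^*$ is an $L^2$-projection.

\begin{lemma}\label{lem:flat}
Let $P$ and $Q$ be $L^2$-projections on $E$, and suppose that the segment $[z,z']$ is contained in $S_E$.
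\begin{enumerate}
\item $\|P(\cdot)\|$ is constant on $[z,z']$.
\item If $z\in Q(E)$, then $P(z'-z)\in Q(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $z_\lambda=z+\lambda(z'-z)$ for $0\le\lambda\le1$. The convex functions $\|Pz_\lambda\|^2$ and $\|z_\lambda-Pz_\lambda\|^2$ add up to $1$, so they are affine. The square root of an affine function is convex only if it is constant.

(2) Put $w_\lambda=z+\lambda P(z'-z)=Pz_\lambda+(I-P)z$. By (1) we have $\|w_\lambda\|=1$ for $0\le\lambda\le1$. Applying (1) to $I-Q$ and to the segment $[w_0,w_1]$, we get $\|(I-Q)w_1\|=\|(I-Q)z\|=0$.
\end{proof}

\begin{lemma}\label{lem:connected}
\begin{enumerate}
\item Every $e_x$, $x\in\Omega_0$, is joined to $e_v$ by a finite polygonal path contained in $S_{X_0}$.
\item Some sequence of these vectors is weakly null in $X_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two configurations $x$ and $x'$ that differ in only one term belong to a common box $I$. Then $I^*=1$ on $[e_x,e_{x'}]$, so this segment lies in $S_{X_0}$. Given $x\ne v$, take the last $i$ with $x_i\ne s_i$ and replace $x_i$ with $s_i$. The result is again in $\Omega_0$, and after finitely many steps we reach $v$.

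(2) Let $x^t=(t,t+1,s_3,s_4,\ldots)$. If $x^t$ belongs to a box $I$, then $t=\max I_1$. Hence $e_{x^t}\to0$ pointwise on $\mc K_0$, and therefore weakly in $X_0$.
\end{proof}

\begin{proposition}\label{prop:L2}
\begin{enumerate}
\item The only $L^2$-projections on $Y_j$ are $0$ and $I$.
\item For every Banach space $F$, each $L^2$-projection on $X_0\oplus_2F$ maps $X_0$ into itself.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $P$ be an $L^2$-projection on $Y_0=X_0$. By Lemmas \ref{lem:D} and \ref{lem:invariant}, the isometry $2P-I$ preserves $\ker v^*$, so $v^*\circ(2P-I)=\pm v^*$. Replacing $P$ with $I-P$ if necessary, we may assume that $v^*\circ P=v^*$. Then $\|Pe_v\|\ge1$, hence $(I-P)e_v=0$. Lemmas \ref{lem:flat} (1) and \ref{lem:connected} (1) yield $(I-P)e_x=0$ for all $x\in\Omega_0$. Thus $P=I$.

A non-trivial $L^2$-projection on $Y_j$ gives one on $Y_{j+1}$ by taking the adjoint. Conversely, let $P$ be a non-trivial $L^2$-projection on $Y_{j+1}$. Lemma \ref{lem:predual}, applied to $2P-I$, shows that $P=Q^*$ for a non-trivial projection $Q$ on $Y_j$. This $Q$ is an $L^2$-projection, being a restriction of $P^*$. So (1) holds for every $j$.

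(2) Let $P$ be such a projection. Lemmas \ref{lem:flat} (2) and \ref{lem:connected} (1) give $P(e_x-e_{x'})\in X_0$ for all $x,x'\in\Omega_0$. Letting $e_{x'}$ run through a weakly null sequence, we get $Pe_x\in X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
The space $E_{n,0}$ is separable, it contains the non-reflexive space $X_0$, and its $k$-th dual is $E_{n,k}$. Suppose that $U:E_{n,0}\to E_{n,k}$ is an isometry, where $0<k<n$.

Let $Q_j$ be the coordinate projections of $E_{n,k}$. By Proposition \ref{prop:L2}, each $U^{-1}Q_jU$ maps $X_0$ into itself and acts there as $0$ or $I$. Hence $U(X_0)\subset Y_j$ for some $j\equiv k\pmod n$. Let $Q$ be the coordinate projection of $E_{n,0}$ onto $X_0$. Then $UQU^{-1}$ restricts to a non-zero $L^2$-projection on $Y_j$ with range $U(X_0)$, and so $U(X_0)=Y_j$. Since $j\ne0$, this contradicts Proposition \ref{prop:distinct}.
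\end{proof}

\section{The subspaces of the spaces of period one}\label{sect:universal}

Here we attach a vector to the first term of each configuration. As in \cite{L} and \cite{DFJP}, this vector ranges over a weakly compact set that grows with the position of the term.

\begin{theorem}\label{thm:universal}
Every Banach space is isometric to a subspace of a Banach space that is isometric to its own dual.
\end{theorem}

Fix a non-empty set $\Gamma$ and let $G=c_0(\Gamma)$. For $t\in\N$ the set
$$
C_t=\{g\in G:\|g\|_\infty\le1,\ \|g\|_1\le t\}
$$
is absolutely convex and pointwise compact, hence weakly compact. Let $m\le-1$, so that $x_1$ is an integer for every $x\in\Omega_m$. In $C(\mc K_m;G)$ we consider
$$
S_m=\{e_x\otimes g:x\in\Omega_m,\ g\in C_{x_1}\}.
$$
Let $W_m^\Gamma$ be the convex hull of $S_m$, and put $X_m^\Gamma=\Delta(W_m^\Gamma,C(\mc K_m;G))$.

\begin{proposition}\label{prop:vector}
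\begin{enumerate}
\item $(X_m^\Gamma)^{**}$ is isometric to $X_{m+1}^\Gamma$ for every $m\le-2$.
\item $(X_{-1}^\Gamma)^{**}$ contains a subspace isometric to $\ell_\infty(\Gamma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\mc K_m$ is countable, $C(\mc K_m;G)^*=\ell_1(\mc K_m;G^*)$ and $C(\mc K_m;G)^{**}=\ell_\infty(\mc K_m;G^{**})$. A bounded net in the latter space is $w^*$-convergent if and only if it is $w^*$-convergent at each point of $\mc K_m$.

(1) We claim that the $w^*$-closure of $S_m$ is
$$
S'=\{f_x\otimes g:x\in\Omega_{m+1},\ g\in C_{x_1}\}.
$$
For $x\in\Omega_{m+1}$ the term $x_1$ is an integer, so it is also the first term of $x[t]$. Hence $S'$ is contained in the closure.

Conversely, suppose that a net $e_{x^\alpha}\otimes g^\alpha$ in $S_m$ converges to $h\ne0$, and choose a box $I$ with $h(I)\ne0$. Eventually $x^\alpha\in I$. Since $m\le-2$, the interval $I_2$ consists of integers, so $I_1$ is finite. Passing to a subnet, we may assume that $x_1^\alpha$ is a fixed integer $t$ and that $g^\alpha$ converges weakly to some $g\in C_t$. By Lemma \ref{lem:boxes} (1), applied to the box $\{t\}\times I_2\times I_3\times\cdots$, we may also assume that $e_{x^\alpha}\to f_x$ pointwise for some $x\in\Omega_{m+1}$ with $x_1=t$. Thus $h=f_x\otimes g\in S'$, and the claim is proved.

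The set $S'$ is a countable union of $w^*$-compact convex sets. By Lemma \ref{lem:hull}, the $w^*$-closure of $W_m^\Gamma$ is the norm closed convex hull of $S'$. By Lemma \ref{lem:boxes} (2), the assignment $f_x\otimes g\mapsto e_x\otimes g$ defines an isometry of $\spn S'$ onto $\spn S_{m+1}$ for the supremum norms. The result now follows from parts (3) and (4) of Lemma \ref{lem:delta}.

(2) We have $v[t]=(t,s_2,s_3,\ldots)\in\Omega_{-1}$. If $g\in B_G$ has finite support, then $e_{v[t]}\otimes g\in S_{-1}$ for large $t$. So $f_v\otimes g$ belongs to the $w^*$-closure of $W_{-1}^\Gamma$. By $w^*$-density, the same is true for every $g\in B_{\ell_\infty(\Gamma)}$. The supremum norm of $f_v\otimes g$ is $\|g\|_\infty$. Therefore parts (1) and (4) of Lemma \ref{lem:delta} show that $g\mapsto f_v\otimes g$ embeds $\ell_\infty(\Gamma)$ isometrically into $(X_{-1}^\Gamma)^{**}$.
\end{proof}

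\begin{proof}[Proof of Theorem \ref{thm:universal}]
The given space embeds isometrically into $\ell_\infty(\Gamma)$ for some $\Gamma$. Set $Y_{2m}=X_m^\Gamma$ and $Y_{2m+1}=(X_m^\Gamma)^*$ for $m\le-1$, and set $Y_j=(X_{-1}^\Gamma)^{(j+2)}$ for $j\ge0$. By Proposition \ref{prop:vector}, $Y_j^*=Y_{j+1}$ for all $j\in\Z$, and $Y_0$ contains $\ell_\infty(\Gamma)$ isometrically. The space $E_{1,0}$ of (\ref{eq:E}) has the required properties.
\end{proof}

\section{Spaces of finite degree}\label{sect:rigid}

An operator $u:X\to Y$ induces an operator $Ru:R(X)\to R(Y)$, and $Ru=0$ if and only if $u$ is weakly compact. If $u$ is an isomorphic embedding, then so is $Ru$ (see \cite{DJL}). Since $R(c_0)=\ell_\infty/c_0$ contains $c_0$, it follows by induction that a space of finite degree contains no copy of $c_0$.

\begin{theorem}\label{thm:rigid}
Let $X$ be a Banach space of finite degree that has an infinite sequence of preduals. Then $X$ is isometric to $X^{**}$.
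\end{theorem}

The isometry will be a limit of even adjoints of the canonical projections attached to the preduals. Such maps are the basic tool in the study of higher duals in \cite{DJL}, \cite{B} and \cite{S}.

\subsection{Towers}
\begin{definition}
A \emph{tower} is a sequence $(V_k)_{k\in\Z}$ of Banach spaces together with isomorphisms identifying $V_k^{**}$ with $V_{k+1}$. We regard $V_k$ as a subspace of $V_{k+1}$ through $\kappa_{V_k}$.

An operator $A:V_k\to V_l$ has \emph{depth $t$} if it is the $2t$-th adjoint of an operator $V_{k-t}\to V_{l-t}$. In this case $A$ extends that operator, and $A$ also has every depth smaller than $t$.
\end{definition}

\begin{lemma}\label{lem:R}
If $(V_k)$ is a tower, then so is $(R(V_k))$. Its inclusions are obtained by applying $R$ to those of $(V_k)$, and $RA$ has depth $t$ whenever $A$ has depth $t$.
\end{lemma}
\begin{proof}
Let $Y$ be a Banach space, let $q:Y^{**}\to R(Y)$ be the quotient map, and put $\mu=(\kappa_{Y^*})^*:Y^{(4)}\to Y^{**}$. This operator is a left inverse of both $\kappa_{Y^{**}}$ and $\kappa_Y^{**}$, so $\ker\mu$ is a common complement of their ranges. The range of $\kappa_Y^{**}$ is the kernel of the surjection $q^{**}$. Hence the map $w\mapsto q^{**}(\kappa_{Y^{**}}\mu w-w)$ on $Y^{(4)}$ induces an isomorphism
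$$
\Lambda_Y:R(Y^{**})\to R(Y)^{**}.
$$
Taking $w=\kappa_Y^{**}y$ with $y\in Y^{**}$, we get $\Lambda_Y\circ R(\kappa_Y)=\kappa_{R(Y)}$. All the maps involved are natural, so $\Lambda_{Y'}\circ R(u^{**})=(Ru)^{**}\circ\Lambda_Y$ for every $u:Y\to Y'$. The isomorphisms $\Lambda_{V_k}$ provide the required identifications.
\end{proof}

In particular, if $R^d(V_0)=0$ then $R^d(V_k)=0$ for all $k$.

\begin{lemma}\label{lem:nilpotent}
Let $(V_k)$ be a tower with $R^d(V_0)=0$, and let $0\le t_1\le\cdots\le t_{d+1}$. Suppose that $u_1,\ldots,u_d$ are operators on $V_0$ such that $u_i$ has depth $t_i$ and vanishes on $V_{-t_{i+1}}$. Then $u_1u_2\cdots u_d=0$.
\end{lemma}
\begin{proof}
We use induction on $d$. If $d=1$, all the $V_k$ are reflexive and coincide, so $u_1=0$.

Let $d>1$. For $i\ge2$ let $w_i$ be the operator on $V_{-t_2}$ whose $2t_2$-th adjoint is $u_i$. It has depth $t_i-t_2$ and vanishes on $V_{-t_{i+1}}$. By Lemma \ref{lem:R}, the inductive hypothesis applies to $Rw_2,\ldots,Rw_d$ and to the tower $(R(V_{k-t_2}))_k$. Thus $R(w_2\cdots w_d)=0$, and $w_2\cdots w_d$ is weakly compact. It factors through a reflexive space (\cite{DFJP}), so all its even adjoints take their values in $V_{-t_2}$. One of these adjoints is $u_2\cdots u_d$, and $u_1$ vanishes on $V_{-t_2}$.
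\end{proof}

The next result is the key to the proof of Theorem \ref{thm:rigid}.

\begin{proposition}\label{prop:small}
Let $(V_k)$ be a tower of spaces of finite degree. Given $k\in\Z$, $z\in V_k$ and $\e>0$, there exists $t$ such that $\|Az-z\|\le\e$ for every contraction $A$ on $V_k$ that has depth $t$ and is the identity on some $V_l$, $l\le k$.
\end{proposition}
\begin{proof}
We may assume that $k=0$. Let $R^d(V_0)=0$. If the conclusion fails, we can choose inductively $t_1<t_2<\cdots$ and contractions $A_i$ such that $A_i$ has depth $t_i$, is the identity on $V_{-t_{i+1}}$, and satisfies $\|A_iz-z\|>\e$. Put $u_i=A_i-I$. By Lemma \ref{lem:nilpotent}, $u_{i_1}\cdots u_{i_d}=0$ whenever $i_1<\cdots<i_d$.

For a finite set $F=\{i_1<\cdots<i_r\}$ consider
$$
p(\lambda)=(I+\lambda u_{i_1})\cdots(I+\lambda u_{i_r})z.
$$
This is a polynomial of degree less than $d$. For $0\le\lambda\le1$ each factor is a convex combination of contractions, so $\|p(\lambda)\|\le\|z\|$. By Lagrange interpolation at $d$ fixed points of $[0,1]$, there is a constant $c_d$, depending only on $d$, such that
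$$
\Bigl\|\sum_{i\in F}u_iz\Bigr\|=\|p'(0)\|\le c_d\|z\|.
$$
Hence $\sum_iu_iz$ is weakly unconditionally Cauchy, while $\|u_iz\|>\e$ for all $i$. By the Bessaga--Pe\l czy\'nski theorem (\cite{BP}), $V_0$ contains $c_0$, a contradiction.
\end{proof}

\subsection{The isometry}
\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The even duals and the even preduals of $X$ form a tower $(V_k)$ with $V_0=X$, in which the identifications are isometries. For $t\ge0$ let $\iota_t:V_0\to V_1$ be the $2t$-th adjoint of the inclusion $V_{-t}\subset V_{1-t}$. It preserves the norm. Since $V_{-t}$ is a dual space, there is a contractive projection of $V_{1-t}$ onto $V_{-t}$. Let $\pi_t:V_1\to V_0$ be its $2t$-th adjoint. Both $\iota_t$ and $\pi_t$ have depth $t$ and are the identity on $V_{-t}$.

For $a,b\ge t$, the operators $\iota_a\pi_b$ and $\pi_b\iota_a$ are contractions of depth $t$ that are the identity on $V_{-\max\{a,b\}}$. By Proposition \ref{prop:small},
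$$
\lim_{a,b\to\infty}\|\iota_a\pi_bz-z\|=0\quad(z\in V_1),\qquad\lim_{a,b\to\infty}\|\pi_b\iota_ax-x\|=0\quad(x\in V_0).
$$
Since $\|\pi_az-\pi_bz\|=\|\iota_a\pi_az-\iota_a\pi_bz\|$, the first relation shows that $Tz=\lim_b\pi_bz$ exists in norm. It also gives $\|Tz\|=\lim_b\|\iota_b\pi_bz\|=\|z\|$. By the second relation, $T\iota_ax\to x$ for every $x\in V_0$. Thus $T$ has dense range, and it is an isometry of $X^{**}$ onto $X$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $X$ be quasi-reflexive or of non-trivial type. If $X$ is isometric to $X^{(n)}$ for some $n\in\N$, then $X$ has period $1$ or $2$.
\end{corollary}
\begin{proof}
In the first case $R^2(X)=0$. In the second case $X$ has finite degree, since $R^k(X)\ne0$ implies that $\ell_1^{k+1}$ is finitely representable in $X$ (\cite[Theorems 1 and 2]{DJL}). Repeating the list $X^{(n-1)},\ldots,X^*,X$, we obtain an infinite sequence of preduals of $X$, and Theorem \ref{thm:rigid} applies.
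\end{proof}

\begin{remark}
For $n\ge3$, Theorem \ref{thm:rigid} implies that $\ell_1$ is finitely representable in every space of period $n$, although all the duals of the spaces in Theorem \ref{thm:period} are separable. We do not know whether a space of period $n\ge3$ can fail to be isomorphic to its second dual.
\end{remark}

\section{A quasi-reflexive space of order one isometric to its dual}\label{sect:selfdual}

In this section we show that the smaller period allowed by Corollary \ref{cor:rigid} occurs already in codimension one.

\begin{theorem}\label{thm:selfdual}
There is a separable Banach space $X$ with $\dim X^{**}/X=1$ that is isometric to $X^*$.
\end{theorem}

\subsection{Cyclic norms}
Let $H$ be the space of finitely supported real sequences with sum zero, and let $H_n$ consist of those supported in $\{1,\ldots,n\}$. For $x,y\in H$ we set
$$
\hat y_i=y_1+\cdots+y_i,\qquad\beta(x,y)=\sum_ix_i\hat y_i.
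$$
The form $\beta$ is non-degenerate on each $H_n$. Define $\rho_n:H_n\to H_n$ and $\sigma_n:H_{n+1}\to H_n$ by
$$
\rho_nx=(x_2,\ldots,x_n,x_1),\qquad\sigma_nx=(x_1,\ldots,x_{n-1},x_n+x_{n+1}).
$$
Summation by parts gives
\begin{equation}\label{eq:parts}
\beta(y,x)=-\beta(\rho_nx,y)\qquad(x,y\in H_n).
\end{equation}
Using this identity twice, we get $\beta(\rho_nx,\rho_ny)=\beta(x,y)$.

\begin{definition}
A norm $N$ on $H$ is \emph{cyclic} if every $\rho_n$ is an isometry and every $\sigma_n$ is a contraction for $N$. For such a norm we set
$$
N^\#(y)=\sup\{\beta(x,y):x\in H,\ N(x)\le1\}.
$$
\end{definition}

\begin{lemma}\label{lem:sharp}
Let $N$ be cyclic. For $y\in H_n$, the supremum defining $N^\#(y)$ may be restricted to $x\in H_n$. Moreover, $N^\#$ is a cyclic norm and $N^{\#\#}=N$.
\end{lemma}
\begin{proof}
If $y\in H_n$, $k\ge n$ and $x\in H_{k+1}$, then $\beta(x,y)=\beta(\sigma_kx,y)$. This proves the first assertion and shows that $N^\#$ is a norm. Since $\rho_n$ preserves $\beta$ and $N$ on $H_n$, it preserves $N^\#$. For $x\in H_n$ and $y\in H_{n+1}$ we have $\beta(x,\sigma_ny)=\beta(x',y)$, where
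$$
x'=(x_1,\ldots,x_{n-1},0,x_n)=\rho_{n+1}\rho_n^{-1}x.
$$
As $N(x')=N(x)$, we get $N^\#(\sigma_ny)\le N^\#(y)$. Finally, (\ref{eq:parts}) and finite dimensional duality give $N^{\#\#}(x)=N(\rho_nx)=N(x)$ for $x\in H_n$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $N_0$ be a cyclic norm that is equivalent to $N_0^\#$. Then there is a cyclic norm $N$, equivalent to $N_0$, with $N^\#=N$.
\end{lemma}
\begin{proof}
Define cyclic norms by $N_{k+1}^2=\frac12\bigl(N_k^2+(N_k^\#)^2\bigr)$. Since $N_k^{\#\#}=N_k$, the Cauchy--Schwarz inequality gives
$$
2\beta(x,y)\le N_k(x)N_k^\#(y)+N_k^\#(x)N_k(y)\le2N_{k+1}(x)N_{k+1}(y).
$$
Hence $N_k^\#\le N_k$ for $k\ge1$. It follows that for $k\ge1$
$$
N_k^\#\le N_{k+1}^\#\le N_{k+1}\le N_k,\qquad N_{k+1}^2-(N_{k+1}^\#)^2\le\tfrac12\bigl(N_k^2-(N_k^\#)^2\bigr).
$$
So $N_k$ and $N_k^\#$ converge pointwise to a common cyclic norm $N$, with $N_k^\#\le N\le N_k$ for $k\geq1$. Applying $\#$, we get $N_k^\#\le N^\#\le N_k$, and therefore $N^\#=N$. Both $N_1$ and $N_1^\#$ are equivalent to $N_0$, hence so is $N$.
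\end{proof}

\subsection{The space}
Consider the cyclic norms
$$
M_0(x)=\tfrac12\sum_i|x_i|,\qquad M_1(x)=\max_i\hat x_i-\min_i\hat x_i.
$$
We have $M_1\le M_0$ and $M_0^\#=M_1$, hence also $M_1^\#=M_0$. Let $Z$ be $c_0$ with the equivalent norm $\sup_ih_i-\inf_ih_i$. Through $x\mapsto\hat x$ we identify $(H,M_1)$ with a dense subspace of $Z$. Put
$$
W=\{x\in H:M_0(x)\le1\},\qquad\Delta=\Delta(W,Z).
$$
By Lemma \ref{lem:delta} (2), $H$ is dense in $\Delta$. Let $N_0$ be the restriction to $H$ of the norm of $\Delta$.

\begin{lemma}\label{lem:N0}
The norm $N_0$ is cyclic and equivalent to $N_0^\#$.
\end{lemma}
\begin{proof}
The map $h\mapsto(h_1,\ldots,h_{n-1},0,0,\ldots)$ is a contractive projection of $Z$ onto $H_n$ that maps $W$ into itself. Hence the restriction of $N_0$ to $H_n$ is the norm of $\Delta(W\cap H_n,(H_n,M_1))$. Since $M_0$ and $M_1$ are cyclic, so is $N_0$.

Let $A_i=(H_n,M_i)$, and let $K$ be the $K$-functional of the couple $(A_0,A_1)$. For $x\in H_n$, the number $\|x\|_k$ is within a factor $2$ of $2^{-k}K(4^k,x)$. For $k\le0$ we have $2^{-k}K(4^k,x)\le2^kM_1(x)\le2^kN_0(x)$. Thus, on $H_n$, the norm $N_0$ is equivalent to that of the real interpolation space $(A_0,A_1)_{1/2,2}$, with absolute constants.

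The duality theorem for the real method (\cite[Theorem 3.7.1]{BL}) states that $(A_0,A_1)_{1/2,2}^*=(A_0^*,A_1^*)_{1/2,2}$, with constants of equivalence that do not depend on the couple. The form $\beta$ identifies $A_0^*$ with $A_1$ and $A_1^*$ with $A_0$, and $(A_1,A_0)_{1/2,2}=(A_0,A_1)_{1/2,2}$. By the first part of Lemma \ref{lem:sharp}, $N_0^\#$ is equivalent to $N_0$ on $H_n$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selfdual}]
Let $N$ be the norm given by Lemmas \ref{lem:N0} and \ref{lem:mean}, and let $X$ be the completion of $(H,N)$. Then $X$ is $\Delta$ with an equivalent norm.

The $w^*$-closure of $W$ in $Z^{**}=\ell_\infty$ consists of sequences of bounded variation. It contains the constant sequence $(1,1,\ldots)$, which is the limit of $(1,\ldots,1,0,0,\ldots)\in W$. By parts (2) and (4) of Lemma \ref{lem:delta}, $\Delta^{**}$ is a space of convergent sequences that contains the constants and satisfies $\Delta^{**}\cap c_0=\Delta$. Hence $\dim X^{**}/X=1$.

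Since $N^\#=N$, the map $y\mapsto\beta(\cdot,y)$ extends to an isometric embedding of $X$ into $X^*$. Its range contains each coordinate functional $x\mapsto\hat x_k$ of $Z$, as we see by taking $y\in H$ with $\hat y_i=1$ for $i\le k$ and $\hat y_i=0$ for $i>k$. These functionals span a dense subspace of $Z^*$, and $\tau^*(Z^*)$ is dense in $X^*$. Therefore the embedding is onto.
\end{proof}

\end{document}
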